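\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof that finite disjoint unions of free monogenic semigroups are finitely presented and residually finite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abu-Ghazalh and Ru\v{s}kuc proved that a semigroup which is a finite disjoint union of copies of the free monogenic semigroup is finitely presented and residually finite. We give a short proof from the definitions, using only induction and the pigeonhole principle. It also shows that each element is separated from all the others by a single finite quotient. A supplement answers two of their questions on finite presentability.
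\end{abstract}

\section{Introduction}

\begin{mainthm}[Abu-Ghazalh and Ru\v{s}kuc \cite{AR}]
Every semigroup which is a finite disjoint union of copies of the free monogenic semigroup is finitely presented and residually finite.
\end{mainthm}

Throughout, $S$ is such a semigroup. It is the disjoint union of $n$ \emph{blocks} $\langle a\rangle=\{a,a^2,\dots\}$, where $a\in A$ and $|A|=n$. So each element of $S$ is uniquely of the form $a^k$ with $a\in A$ and $k\ge1$, and we call $k$ its \emph{exponent}. In particular, every element has infinite order. We write $S^1$ for $S$ with an identity $1$ adjoined, and $a^0=1$.

\paragraph{Previous work.}
The only proof of the theorem known to us is the original one, which has sixteen lemmas. (We use the numbering of the arXiv version of \cite{AR}.) It shows that each set
\[
T(a,x,b)=\{y\in\langle a\rangle : yx\in\langle b\rangle\}\qquad(a,b\in A,\ x\in S)
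\]
is finite or eventually an arithmetic progression, and deduces finite presentability. For residual finiteness it bounds the periods, starting points and exceptional parts of these progressions uniformly in $x$, using the equation $\sum 1/q_i=1$. This gives a right congruence of finite index, which is refined to a second one by means of a distance function. A general theorem then provides a two-sided congruence.

Two later papers revisit individual steps without reproving the theorem. Abughazalah \cite{A} bounds the periods by a different argument, and solves the word and membership problems. Abughazalah and Etingof \cite{AE} prove the eventual periodicity directly, and show that $S$ has linear growth.

\paragraph{What is new.}
Two ideas make the analysis of the sets $T(a,x,b)$ unnecessary.
\begin{enumerate}
\item For finite presentability, among the relations $a^ib=c^j$ we choose one with $j$ least. This choice replaces all the preliminary lemmas (Section~\ref{fp}).
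\item For residual finiteness we fix an element $u$ and ask when a product equals $u$, instead of asking which block it lies in. The set $\{k: a^kx=u\}$ is determined by its least member, and one use of the pigeonhole principle bounds that member (Section~\ref{rf}). The unit fractions, the distance function, the refinement and the theorem on congruences all disappear.
\end{enumerate}
The second argument gives a stronger conclusion: for each $u\in S$ there is one homomorphism to a finite semigroup that separates $u$ from all other elements. In the terminology of \cite{MOQR}, $S$ is \emph{completely separable}.

Sections~\ref{fp} and~\ref{rf} contain the entire proof. They are independent of each other and rely on no cited result. Section~\ref{supp} is a supplement, not needed for the Main Theorem, which answers Questions 5.1(a) and 5.3 of \cite{AR}. We know of no earlier answer to either.

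\paragraph{What is borrowed.}
We keep three ingredients of \cite{AR}, and prove each in full. They are the infinite presentation that opens Section~\ref{fp}, Lemma~\ref{up} (a condensed form of their Lemmas 2.1 and 2.2), and the induction giving \eqref{pump} (their Lemma 2.4). The action at the end of Section~\ref{rf} is the classical Myhill--Nerode construction; for this approach to separability in semigroups see Golubov \cite{G}.

\section{Finite presentability}\label{fp}

The relations $a^ib=c^j$ that hold in $S$, with $a,b,c\in A$ and $i,j\ge1$, form a presentation of $S$. Indeed, they rewrite any word, from left to right, as a power of a generator, and distinct powers of generators are distinct in $S$. Since $A$ is finite, it suffices to fix $a,b,c$ and to derive the corresponding relations from finitely many relations true in $S$.

Let $I=\{i\ge1: a^ib\in\langle c\rangle\}$, and write the relations in question as
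\[
R_i:\quad a^ib=c^{f(i)}\qquad(i\in I).
\]
We may assume that $I$ is infinite. Choose $p\in I$ with $f(p)$ least, and any $q\ge1$ with $p+q\in I$. Then $S$ satisfies
\begin{equation}\label{star}
a^qc^{f(p)}=c^{f(p+q)},
\end{equation}
as both sides equal $a^{p+q}b$. For every $i\in I$ we have $f(i)\ge f(p)$, so applying $R_i$ and then \eqref{star} gives
\[
a^{i+q}b=a^qc^{f(i)}=c^{f(p+q)+f(i)-f(p)}.
\]
Thus $i+q\in I$, and $R_{i+q}$ is a consequence of $R_i$ and \eqref{star}. By induction, all the $R_i$ follow from \eqref{star} together with at most $q$ of them, namely the first in each residue class of $i$ modulo $q$. Hence $S$ is finitely presented. \qed

\section{Residual finiteness}\label{rf}

\begin{lemma}\label{up}
If $xc^r=c^s$, where $x\in S$, $c\in A$ and $r,s\ge1$, then $s\ge r$.
\end{lemma}

\begin{proof}
Say that $y\in S$ has \emph{shift} $e\in\Z$ if $yc^t=c^{t+e}$ for all large $t$. An element has at most one shift, and shifts add under multiplication.

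Suppose that $m=r-s>0$. Then $x$ has shift $-m$, so $z=c^mx$ has shift $0$, and every $xz^k$ with $k\ge 1$ has shift $-m$. Two terms of this sequence lie in the same block, say $xz^k=b^i$ and $xz^l=b^j$ with $k\ne l$. Then $b^{ij}$ has both shift $-mj$ and shift $-mi$, so $i=j$ and $xz^k=xz^l$. Multiplying on the left by $c^m$ gives $z^{k+1}=z^{l+1}$. This is impossible, since $z$ has infinite order.
\end{proof}

Now fix $u\in S$. Let $h$ be the largest exponent of the finitely many elements $a^ju$ with $a\in A$ and $0\le j<n$. For $a\in A$ and $x\in S$ put
\[
d_a(x)=\min\{k\ge0: a^kx=u\},\qquad\text{where }\min\emptyset=\infty .
\]

\begin{lemma}\label{hit}
If $d=d_a(x)$ is finite, then $d\le nh$.
\end{lemma}

\begin{proof}
We may assume that $d\ge n$. Two of $x,ax,\dots,a^nx$ lie in the same block, say
\[
a^ix=c^r,\qquad a^{i+q}x=c^{r+s}\qquad(0\le i<i+q\le n,\ s\in\Z).
\]
Then $a^qc^r=c^{r+s}$, so $s\ge0$ by Lemma~\ref{up}. If $s=0$, then $a^ix=a^{i+q}x$, whence $a^{d-q}x=a^dx=u$, contrary to the minimality of $d$. So $s\ge1$. Applying $a^qc^r=c^{r+s}$ repeatedly gives
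\begin{equation}\label{pump}
a^{i+qt}x=c^{r+st}\qquad(t\ge0).
\end{equation}
Take the least $t$ with $i+qt\ge d$, so that $i+qt=d+j$ with $0\le j<q\le n$. Then \eqref{pump} reads $a^ju=c^{r+st}$, and so $t<r+st\le h$. Therefore $d\le i+qt\le n(t+1)\le nh$.
\end{proof}

\begin{proof}[Proof of residual finiteness]
For $x\in S^1$ let
\[
L(x)=\{y\in S^1: yx=u\}.
\]
For $x\in S$, $a\in A$ and $k\ge0$ we have
\[
a^k\in L(x)\iff k\ge d_a(x)\ \text{ and }\ a^{k-d_a(x)}u=u .
\]
Every element of $S^1$ has the form $a^k$, so $L(x)$ is determined by the $n$ values $d_a(x)$. By Lemma~\ref{hit} these lie in $\{0,\dots,nh,\infty\}$. Hence the set $\Omega=\{L(x):x\in S^1\}$ is finite.

For $z\in S$ define $\phi(z):\Omega\to\Omega$ by $L(x)\mapsto L(zx)$. This is well defined because $L(zx)=\{y\in S^1: yz\in L(x)\}$. Since $\phi(zz')=\phi(z)\circ\phi(z')$, we have a homomorphism $\phi$ from $S$ to the finite semigroup of all maps $\Omega\to\Omega$.

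If $\phi(v)=\phi(u)$, then evaluating at $L(1)$ gives $L(v)=L(u)$. This set contains $1$, so $v=u$. Thus $\phi$ separates $u$ from every other element of $S$. As $u$ was arbitrary, $S$ is completely separable, and in particular residually finite.
\end{proof}

This completes the proof of the Main Theorem.

\section{Supplement: unions of commutative semigroups}\label{supp}

Question 5.1(a) of \cite{AR} asks whether a finite disjoint union of finitely generated commutative semigroups must be finitely presented. Question 5.3 asks whether every subsemigroup of $S$ is finitely presented. Both answers are yes.

We follow Section~\ref{fp}, replacing the choice of a least exponent by Hilbert's basis theorem, in this form: every submodule of a finitely generated module over $\Z[X_1,\dots,X_k]$ is finitely generated. The use of this theorem is modelled on Freyd's proof \cite{F} of R\'edei's theorem that finitely generated commutative semigroups are finitely presented.

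\begin{thm}\label{comm}
If a semigroup $U$ is the union, not necessarily disjoint, of finitely many finitely generated commutative subsemigroups, then $U$ is finitely presented.
\end{thm}

\begin{proof}
Take disjoint finite alphabets $B_1,\dots,B_m$ representing generating sets of these subsemigroups, and let $B$ be their union. Consider all relations true in $U$ of the form
\begin{equation}\label{gen}
wb=v\qquad(w\in B_i^*,\ b\in B,\ v\in B_j^+,\ 1\le i,j\le m),
\end{equation}
where $B_i^*$ is the set of words over $B_i$, and $B_j^+$ the set of nonempty words over $B_j$. They rewrite any nonempty word as a word over a single $B_j$, and any true equality between two such words is itself of the form \eqref{gen}. So they present $U$.

Let $C$ be the finite set of relations saying that letters in the same $B_i$ commute. These hold in $U$. It suffices to fix $i,j,b$ and to derive the corresponding relations \eqref{gen} from $C$ and finitely many of them.

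Let $F$ be the monoid $\langle B\mid C\rangle$, and $\Z F$ its monoid ring. The left multiplications by letters of $B_i$ and the right multiplications by letters of $B_j$ are pairwise commuting additive maps on $\Z F$. They make $\Z F$ a module over a polynomial ring in $|B_i|+|B_j|$ variables. The differences $wb-v$ coming from our relations lie in the submodule generated by the two elements $b$ and $1$. By Hilbert's theorem, finitely many of these differences generate a submodule containing all of them. The two-sided ideal generated by the chosen differences contains that submodule.

Let $R$ be the corresponding finite set of relations, and let $M$ be the monoid $\langle B\mid C\cup R\rangle$. The natural ring homomorphism $\Z F\to\Z M$ kills the chosen differences, and hence all the differences $wb-v$. So each of our relations $wb=v$ holds in $M$, which means that it is a consequence of $C\cup R$.
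\end{proof}

\begin{cor}
Every subsemigroup $U$ of $S$ is finitely presented.
\end{cor}

\begin{proof}
Each nonempty $U\cap\langle a\rangle$ is a commutative subsemigroup. It is generated by any one of its elements $a^k$ together with its elements of least exponent in each residue class modulo $k$. So Theorem~\ref{comm} applies.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AR}
N. Abu-Ghazalh and N. Ru\v{s}kuc, On disjoint unions of finitely many copies of the free monogenic semigroup, \emph{Semigroup Forum} 87 (2013), 243--256; arXiv:1205.6169.

\bibitem{A}
N. Abughazalah, Concrete algorithms for word problem and subsemigroup problem for semigroups which are disjoint unions of finitely many copies of the free monogenic semigroup, arXiv:1503.06818.

\bibitem{AE}
N. Abughazalah and P. Etingof, Linear growth for semigroups which are disjoint unions of finitely many copies of the free monogenic semigroup, \emph{Archiv der Mathematik} (2015), doi:10.1007/s00013-015-0801-2; arXiv:1505.02149.

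\bibitem{F}
P. Freyd, R\'edei's finiteness theorem for commutative semigroups, \emph{Proc. Amer. Math. Soc.} 19 (1968), 1003.

\bibitem{G}
\`E. A. Golubov, Finite separability in semigroups (Russian), \emph{Sibirsk. Mat. Zh.} 11 (1970), 1247--1263.

\bibitem{MOQR}
C. Miller, G. O'Reilly, M. Quick and N. Ru\v{s}kuc, On separability finiteness conditions in semigroups, arXiv:2006.08499.

\end{thebibliography}

\end{document}
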